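\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\uc}{\mathbb{S}}
\newcommand{\ol}{\overline}
\newcommand{\si}{\sigma}
\newcommand{\sm}{\setminus}

\begin{document}

\title[The Lavaurs lemma for cubic symmetric polynomials]{A short proof of the Lavaurs lemma\\ for cubic symmetric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blokh, Oversteegen, Selinger, Timorin and Vejandla modeled the connectedness
locus of the family $z^3+\lambda^2z$ by a lamination $C_sCL$ and gave an
algorithm for drawing it. The algorithm rests on their theorem that two nested
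co-periodic comajors of the same type and block period are separated by one of
smaller block period. We give a short proof of this theorem that starts from
the definition of a comajor and treats both types at once. It uses only lengths
of arcs, cyclic order, and the fact that an increasing self-map of a closed
interval has a fixed point.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\uc=\mathbb{R}/\mathbb{Z}$ is the boundary of the unit disk,
$\si(x)=3x$ is the tripling map, and $\tau(x)=x+\frac12$ is the half-turn.
These two maps commute. Arcs such as $[x,y]$ and $(x,y)$ run from $x$ to $y$ in
the positive direction, and $|I|$ is the length of an arc $I$. The chord with
endpoints $x,y$ is $\ol{xy}$. Maps of $\uc$ act on chords through their
endpoints.

Thurston \cite{thu09} described the Mandelbrot set combinatorially by a
lamination of the disk. Lavaurs \cite{lav86} showed how to draw its periodic
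leaves in order of period. His key lemma says that two nested leaves of equal
period are separated by a leaf of smaller period; see \cite{bbs21} for the
unicritical case. For the polynomials $z^3+\lambda^2z$, the corresponding model
is the \emph{cubic symmetric comajor lamination} $C_sCL$ of Blokh, Oversteegen,
Selinger, Timorin and Vejandla \cite{bostv1,bostv3}. The same authors proved
the analog of the Lavaurs lemma \cite[Theorem 5.15]{bostv2} and derived from it
their \emph{L-algorithm}. Our aim is a simpler proof of that theorem, which is
Theorem~\ref{t:main} below.

The argument in \cite{bostv2} places the two minors in an auxiliary dendritic
lamination. It depends on Kiwi's theorem on infinite gaps, on the structure of
periodic gaps, and on fixed leaf lemmas, and it treats types B and D
separately. We keep its idea of looking at the first moment when a critical
chord separates the images of the two minors, but we work on the circle. An
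estimate on the length of one arc shows that this moment comes early. A
monotone inverse branch then gives two periodic points of smaller block period
with a common itinerary, and the closest such pair yields the required comajor.
No result of \cite{bostv1,bostv2,bostv3} is used in the proof.

The tools are classical in the quadratic case. Itineraries relative to a
critical chord were applied to the results of Thurston and Lavaurs by Bandt and
Keller \cite{bk93}. Our length arguments are variants of Thurston's central
strip lemma \cite{thu09} and of Milnor's construction of characteristic arcs
\cite{mil00}. The relation between the first difference of two kneading
sequences and the period of a separating leaf appears in \cite{sch17}, where it
is deduced from the Lavaurs lemma. Proposition~\ref{p:crit} is a periodic
version of the legal pair criterion \cite[Lemma 5.9]{bostv1}, which we prove
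directly; compare also \cite[Lemma 3.9]{rs04}.

\section{Laminations: basic definitions}

We follow \cite{bostv1,bostv2}. Two distinct chords \emph{cross} if they meet
in the open disk. The \emph{length} $\|\ell\|$ of a chord $\ell$ is the length
of the shorter arc between its endpoints. Thus
\begin{equation}\label{e:length}
\|\si(\ell)\|=3\min\bigl\{\|\ell\|,\ \bigl|\|\ell\|-\tfrac13\bigr|\bigr\}.
\end{equation}

\begin{definition}[Symmetric lamination]
A \emph{symmetric lamination} is a closed family of pairwise non-crossing
chords, called \emph{leaves}, that includes the points of $\uc$ and has the
following properties.
\begin{enumerate}
\item[(D1)] The $\si$-image of a leaf is a leaf.
\item[(D2)] Every leaf is the $\si$-image of a leaf. A leaf with non-degenerate
image is one of three pairwise disjoint leaves with that image.
\item[(D3)] The $\tau$-image of a leaf is a leaf.
\end{enumerate}
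\end{definition}

If a non-crossing family satisfies (D1)--(D3), then by compactness so does its
closure (cf.\ \cite{bmov13}). Disjointness in (D2) survives because the three
limit chords do not cross, and their endpoints are the six distinct preimages
of two points.

The \emph{majors} of a symmetric lamination are its leaves of length closest to
$\frac13$. A comajor is the short leaf with the same image as a major.
Explicitly, for $c=\ol{st}$ with $0<t-s\le\frac16$, put
\[
M_c=\ol{(s+\tfrac13)(t+\tfrac23)},\qquad M'_c=\ol{(t+\tfrac13)(s+\tfrac23)}.
\]
These chords have lengths $\frac13\pm\|c\|$ and the same image as $c$.

\begin{definition}[Comajor]
The chord $c$ is a (non-degenerate) \emph{comajor} if $c$, $M_c$, $M'_c$ belong
to a symmetric lamination all of whose leaves $\ell$ satisfy
\begin{equation}\label{e:major}
\bigl|\|\ell\|-\tfrac13\bigr|\ge\|c\|.
\end{equation}
Its \emph{minor} is $\si(c)$. It is \emph{co-periodic} if $s,t$ are not
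periodic while $\si(s),\si(t)$ are. For distinct comajors $c'=\ol{s't'}$ and
$c=\ol{st}$, write $c'\prec c$ if $[s',t']\subset[s,t]$.
\end{definition}

\begin{definition}[Type and block period]
Call $\si^j$ and $\tau\si^j$ the \emph{signed iterates of order $j$}. The
\emph{block period} of a periodic point $x$ is the least $n\ge1$ such that a
signed iterate of order $n$ fixes $x$. The point is of \emph{type D} if that
iterate is $\si^n$, and of \emph{type B} if it is $\tau\si^n$. A co-periodic
comajor has the type and block period of the endpoints of its minor.
\end{definition}

The two endpoints give the same answer, by Lemma~\ref{l:classes} and
Proposition~\ref{p:crit} below. The \emph{symmetric orbit} of a chord is the
set of its images under all signed iterates.

\section{Comajors and itineraries: preliminaries}

Fix a point $p\in\uc$ and put $v=\si(p)$. Divide the circle into three
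\emph{pieces}
\[
P_0=(p+\tfrac13,\,p+\tfrac23],\qquad
P_1=(p-\tfrac16,\,p+\tfrac16],\qquad
P_2=\uc\sm(P_0\cup P_1).
\]
Both ends of $P_0$ map to $v$, and both ends of $P_1$ map to $\tau(v)$. A chord
\emph{lies in} a piece if both its endpoints do. An arc $[x,y]$ \emph{passes} a
point if that point belongs to $[x,y)$. We use three facts.
\begin{enumerate}
\item[(P1)] The map $\tau$ permutes the pieces. Chords lying in different
pieces are disjoint.
\item[(P2)] The map $\si$ sends each piece bijectively onto $\uc$, preserving
cyclic order.
\item[(P3)] If $x\ne y$ are in one piece, then $[\si(x),\si(y)]$ passes $v$ or
$\tau(v)$, or else it is three times as long as $[x,y]$.
\end{enumerate}
The first two are immediate. The third holds because the inverse of
$\si|_{P_i}$ is affine with slope $\frac13$ on each of the arcs $(v,\tau(v)]$
and $(\tau(v),v]$.

\begin{definition}
Write $x\sim_j y$ if $\si^i(x)$ and $\si^i(y)$ are in the same piece for each
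$0\le i<j$. Call $x,y$ \emph{equivalent}, and write $x\sim y$, if this holds
for all $j$. A non-degenerate chord with equivalent endpoints is
\emph{admissible}.
\end{definition}

By (P2) and induction, a signed iterate of order $j$ maps each $\sim_j$-class
bijectively onto $\uc$, preserving cyclic order. Signed iterates take
admissible chords to admissible chords. An admissible chord has exactly one
preimage chord in each piece, and these three chords are admissible.

\begin{lemma}\label{l:classes}
\begin{enumerate}
\item If two admissible chords meet, then all their endpoints are equivalent.
If they cross, then so do their images.
\item Equivalent periodic points are fixed by the same signed iterates.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (P1) the chords lie in the same piece. By (P2) their images again meet,
respectively cross. Now iterate.

(2) Let a signed iterate $h$ fix $x$. Order the $\sim$-class of $x$ linearly,
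starting from $x$. Then $h$ is an increasing self-map of this class, so it
fixes all its periodic points.
\end{proof}

Co-periodic comajors can be recognized in these terms.

\begin{proposition}\label{p:crit}
Let $c=\ol{st}$ with $0<t-s\le\frac16$, and let $p\in[s,t)$. Suppose that
$a=\si(s)$ and $b=\si(t)$ are periodic, and let $O$ be the symmetric orbit of
$m=\ol{ab}$. The following are equivalent:
\begin{enumerate}
\item[(i)] $c$ is a comajor;
\item[(ii)] $m$ is admissible, and no chord of $O$ has an endpoint in $(a,b)$.
\end{enumerate}
If they hold, then the periodic preimages of $a$ and $b$ are the endpoints of
$M_c$ or of $M'_c$. In particular, $c$ is co-periodic.
\end{proposition}

\begin{proof}
Note that $M'_c$, $c$, $M_c$ lie in $P_0$, $P_1$, $P_2$, respectively.

(i)$\Rightarrow$(ii). The chords of $O$ are leaves of the lamination that
defines $c$. By \eqref{e:length}, \eqref{e:major} and induction, none is
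shorter than $\|m\|=3\|c\|$. None crosses $m$, so none has an endpoint in
$(a,b)$.

Suppose that $\ell\in O$ has exactly one endpoint in $P_0$. Its endpoints avoid
$(s,t)+\frac13$ and $(s,t)+\frac23$, since these arcs map onto $(a,b)$. So
$\ell$ joins $[t+\frac13,s+\frac23]$ to $[t+\frac23,s+\frac13]$. As it crosses
neither $M'_c$ nor $M_c$, it joins an endpoint of one to an endpoint of the
other. Then $\|\ell\|$ equals $\|c\|$ or $\frac13$, and both are impossible. By
symmetry the same applies to $P_1$. Hence every chord of $O$ lies in a piece,
and $m$ is admissible.

(ii)$\Rightarrow$(i). The endpoints of chords of $O$ avoid the six arcs
$(s,t)+\frac i6$, since these map onto $(a,b)$ or $\tau((a,b))$. So the pieces
containing these endpoints do not depend on $p\in[s,t)$, and we may take $p=s$,
$v=a$. Let $\mathcal F$ consist of the admissible chords that are eventually
mapped into $O$. This family contains $c,M_c,M'_c$ and satisfies (D1)--(D3). If
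two of its chords crossed, then by Lemma~\ref{l:classes} a chord of $O$ would
cross $m$, contrary to (ii).

Suppose that $\ell\in\mathcal F$ violates \eqref{e:major}. Then
$\|\ell\|>\frac16$ and $\|\si(\ell)\|<\|m\|$. By (P3) the shorter arc $[x,y]$
of $\si(\ell)$ passes $a$ or $\tau(a)$; by symmetry, assume that it passes $a$.
It is too short to contain $b$ as well. Since $\ol{xy}$ does not cross $m$, we
get $x=a$ and $y\in(a,b)$. The points $a,y,b$ are equivalent, so every iterate
of $\si$ that fixes $a$ and $b$ keeps $y$ in $(a,b)$. But a high such iterate
maps $\ol{ay}$ into $O$, contrary to (ii). Thus the closure of $\mathcal F$,
together with the points of $\uc$, is a symmetric lamination satisfying
\eqref{e:major}.

Finally, the chord joining the periodic preimages of $a$ and $b$ belongs to
$O$. It lies in a piece, so it is one of $M'_c$, $c$, $M_c$. It is not $c$,
which is shorter than $m$.
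\end{proof}

\section{The L-algorithm}

\subsection{Preliminaries}

The hypothesis on types enters the main theorem only through the next lemma.

\begin{lemma}\label{l:early}
Let $c=\ol{st}$ be a co-periodic comajor, put $a=\si(s)$ and $b=\si(t)$, and
let $p\in(s,t)$ be non-periodic. If one signed iterate of order $n\ge1$ fixes
$a$, $b$ and $v=\si(p)$, then $a\not\sim_{n-1}v$.
\end{lemma}

\begin{proof}
Write that iterate as $\si F$, where $F$ is a signed iterate of order $n-1$.
Then $F(a)$, $F(b)$, $F(v)$ are the periodic preimages of $a$, $b$, $v$. As $p$
is not periodic, $F(v)=p+\frac i3$ with $i\in\{1,2\}$. By
Proposition~\ref{p:crit}, either $F(a)=s+\frac i3$ or $F(b)=t+\frac i3$. Let
$[x,y]$ be $[a,v]$ in the first case and $[v,b]$ in the second, and put
$A_j=[\si^j(x),\si^j(y)]$. In both cases
\[
|A_{n-1}|=\tfrac13|A_0|.
\]

Suppose that $a\sim_{n-1}v$. Since $a\sim b$, we have $x\sim_{n-1}y$. Let
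$1\le j\le n-1$. By (P3), either $|A_j|=3|A_{j-1}|$, or one of the arcs $A_j$,
$\tau(A_j)$ passes $v$. By Proposition~\ref{p:crit}, such an arc starts outside
$(a,b)$ if $x=a$, and ends outside $(a,b)$ if $y=b$. Either way it contains
$A_0$. By induction $|A_{n-1}|\ge|A_0|$, a contradiction.
\end{proof}

\subsection{The main theorem}

\begin{theorem}[{\cite[Theorem 5.15]{bostv2}}]\label{t:main}
Let $c'\prec c$ be co-periodic comajors of the same type, B or D, and of the
same block period $n$. Then some co-periodic comajor $d$ of block period less
than $n$ satisfies $c'\prec d\prec c$.
\end{theorem}

\begin{proof}
Write $c=\ol{st}$ and $c'=\ol{s't'}$, and let $m=\ol{ab}$ and $m'=\ol{a'b'}$ be
their minors. Reflecting the circle if necessary, assume that $s'\ne s$. Define
the pieces using $p=s'$, so that $v=a'$. By Proposition~\ref{p:crit}, both $m$
and $m'$ are admissible.

One signed iterate of order $n$ fixes $a,b,a',b'$. By Lemma~\ref{l:early} there
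is a least $k\ge0$ for which $\si^k(m)$ and $\si^k(m')$ lie in different
pieces, and $k+1<n$. In particular, $a,a',b',b$ are distinct. They follow one
another in this cyclic order.

\smallskip
\emph{Step 1: equivalent points of smaller block period.}
Let $F$ be a signed iterate of order $k$, and let $P$ be the piece in which
$F(m)$ lies. The endpoints of $F(m')$ belong to one component $J$ of $\uc\sm P$.
Both ends of $J$ map to $v$, or both map to $\tau(v)$. Replacing $F$ by $\tau F$
if necessary, assume that they map to $v$. Put $h=\si F$. As the order of $h$
is $k+1<n$, it fixes neither $a$ nor $a'$.

Let $Z$ be the $\sim_{k+1}$-class of $a$ and $b$, and let $g:\uc\to Z$ be the
inverse of $h|_Z$. Order the circle as the interval $(v,v+1]$, so that
$b'<b<a<a'$. We claim that \emph{$g$ is increasing, with values in $(b',a')$.}
First, the inverse of $\si|_P$ maps $(v,v+1]$ increasingly into the arc
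$\uc\sm J$. Next, $F$ preserves cyclic order on the $\sim_k$-class containing
$a,a',b'$. Since $J$ contains $F(a')$ and $F(b')$ but not $F(a)$, we get
$\uc\sm J\subset(F(b'),F(a'))$. The inverse of $F$ on that class maps the last
arc increasingly into $(b',a')$. This proves the claim.

By Proposition~\ref{p:crit}, the points $h(a)$ and $h(b)$ belong to $[b,a]$.
Therefore
\[
g(b)\le g(h(b))=b,\qquad g(a)\ge g(h(a))=a,
\]
and $g$ maps each of the intervals $[b',b]$ and $[a,a']$ into itself. An
increasing self-map $g$ of a closed interval, continuous or not, fixes the
point $\sup\{z:g(z)\ge z\}$ (the Knaster--Tarski argument). So $g$ has fixed
points $x_0\in[a,a']$ and $y_0\in[b',b]$. They lie in $Z$ and are fixed by $h$;
hence $x_0\sim y_0$. Since $x_0\ne a$, the arc $[x_0,y_0]$ is shorter than
$[a,b]$.

\smallskip
\emph{Step 2: the closest pair gives a comajor.}
The set $X$ of fixed points of $h$ is finite, consists of periodic points, and
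is invariant under $\si$ and $\tau$. Among the arcs whose ends are distinct
equivalent points of $X$, choose a shortest one, $[x,y]$. By Step 1,
\[
|[x,y]|<|[a,b]|\le\tfrac12 .
\]
The periodic preimages of $x$ and $y$ are their images under one iterate of
$\si$, so they too are equivalent points of $X$. By (P3) and minimality,
$[x,y]$ passes $v$ or $\tau(v)$. Applying $\tau$ if necessary, assume that it
passes $v$. Since $v\notin X$, we have $v\in(x,y)$.

No chord in the symmetric orbit of $\ol{xy}$ has an endpoint $z\in(x,y)$.
Indeed, such a chord either has both endpoints in $[x,y]$, or it crosses
$\ol{xy}$, in which case $z\sim x$ by Lemma~\ref{l:classes}. Both alternatives
contradict minimality.

Pull $[x,y]$ back by the continuous branch of $\si^{-1}$ that sends $v$ to $p$,
and let $d$ be the chord of the resulting arc. By Proposition~\ref{p:crit}, $d$
is a co-periodic comajor. Its block period is at most $k+1<n$.

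\smallskip
\emph{Step 3: the position of $d$.}
The map $h$ fixes $x$ but neither $a$ nor $a'$. By Lemma~\ref{l:classes}, the
chord $\ol{xy}$ is therefore disjoint from $m$ and $m'$. The arcs $[a',b']$,
$[x,y]$, $[a,b]$ all contain $v$ and have length at most $\frac12$, so they are
nested. Since $[x,y]$ has $a'$ in its interior and is shorter than $[a,b]$,
\[
[a',b']\subsetneq[x,y]\subsetneq[a,b].
\]
Pulling back by the same branch gives $c'\prec d\prec c$.
\end{proof}

\begin{remark}
The types must agree. By Proposition~\ref{p:crit}, the chords
$\ol{\frac{11}{48}\frac{13}{48}}\prec\ol{\frac5{24}\frac7{24}}$ are co-periodic
comajors. Both have block period $2$, and their types are B and D. Comajors of
block period $1$ have length $\frac16$, so none lies between them.
\end{remark}

\subsection{The description of the L-algorithm}

We close by recalling how \cite{bostv2} obtains the algorithm from
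Theorem~\ref{t:main}. This step uses two facts that played no role above. Every
non-periodic point with periodic image is an endpoint of a co-periodic comajor
\cite[Theorem 4.7]{bostv2}, and distinct co-periodic comajors are disjoint
\cite[Lemma 6.1]{bostv1}.

Begin with the four comajors of block period $1$:
\[
\ol{\tfrac{11}{12}\tfrac1{12}},\qquad \ol{\tfrac16\tfrac13},\qquad
\ol{\tfrac5{12}\tfrac7{12}},\qquad \ol{\tfrac23\tfrac56}.
\]
Their endpoints cut $\uc$ into eight arcs. Any other co-periodic comajor is
disjoint from these four and has length at most $\frac16$, so both its
endpoints are in one of the eight arcs.

Suppose that all co-periodic comajors of block period less than $n$ have been
drawn. Choose one of the eight arcs, a component $A$ of the closed disk minus
the drawn chords, and a type. List, in order along the arc, the non-periodic
points of $A$ whose images have this type and block period $n$. Comajors pair
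off these points by disjoint chords, and by Theorem~\ref{t:main} no two of
these chords are nested. So the first point is joined to the second, the third
to the fourth, and so on. Doing this for all choices draws every co-periodic
comajor of block period $n$. The chords obtained for all $n$ are dense in
$C_sCL$ by \cite[Theorem 4.13]{bostv2}.

\end{document}
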